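\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\begin{document}
\title{Sharp limit to giant transversal diffusion in a longitudinal magnetic ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how fast a Brownian particle can diffuse when a ratchet carries it through a sequence of independent random potentials, as in the model for giant transversal diffusion on garnet films.
Let $D_{sf}$ be the free diffusion coefficient and $D_0$ the coefficient in one frozen potential.
Maximized over all types of disorder and all driving frequencies, the driven coefficient is asymptotically $c\,D_{sf}\ln(D_{sf}/D_0)$ for $D_0\ll D_{sf}$.
The constant $c\approx0.2028$ and an optimal landscape follow from a pendulum equation.
A second bound, valid at any disorder strength, lies a factor of two below the peak reported for garnet films.
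Within the model, the driven and undriven data therefore cannot stem from the same disorder.
\end{abstract}
\maketitle

A rough energy landscape slows down diffusion in equilibrium \cite{LJ}, but can speed it up by orders of magnitude under driving \cite{rat}.
Such enhancements have been predicted or observed in rocked and tilted potentials \cite{tilt}, in potentials that switch between configurations \cite{dub,otw,fry}, for magnetic colloids above garnet films \cite{mag}, and for colloids in randomly rearranged laser beams \cite{gev}.
Our starting point is the experiment of Tierno, Reimann, Johansen, and Sagu\'es \cite{TRJS}.
There, particles ratcheted from one Bloch wall (BW) of a garnet film to the next spread along the walls thousands of times faster than without driving.
The effect was described by noise-free relaxation in a random potential made of parabolas and renewed at every BW.
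Our main result is a sharp law for the largest diffusion that this mechanism can produce, with thermal noise included and with no restriction on the shape of the potential.
The gain over free diffusion is only the logarithm of the factor by which the frozen potential slows the particle down, and we find the exact prefactor.
Earlier exact results for switching potentials give closed formulas for particular shapes \cite{dub,otw}, or involve stationary densities that must be calculated for each potential \cite{fry}.
Thermodynamic upper bounds \cite{itur} require the entropy production and a relaxation rate as input.
To our knowledge, the optimum over all renewed landscapes and its relation to the undriven diffusion have not been obtained before.

We adopt the model of Ref.~\cite{TRJS} and restore the thermal noise.
At driving frequency $\omega$, each half-period $\tau=\pi/\omega$ consists of a jump of duration $\tau_j$, during which the coordinate $y$ along the BWs is constant, and an exploration time $\tau_e=\tau-\tau_j$, during which
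\begin{equation}
\eta\dot y=-U'(y)+\sqrt{2\eta k_BT}\,\xi(t).
\label{lang}
\end{equation}
Here $\xi$ is unit Gaussian white noise, and $U$ is drawn independently from the same ensemble for every BW.
We assume only that $U$ is stationary and ergodic in $y$, that it is locally Lipschitz, and that the averages in (\ref{rho}) below are finite.
Periodic potentials with a uniformly random phase are included.
A flat potential gives the stripe-free coefficient $D_{sf}=k_BT/\eta$.
A single frozen potential gives the undriven coefficient $D_0$, which obeys the Lifson-Jackson formula \cite{LJ}
\begin{equation}
\rho:=\ln\frac{D_{sf}}{D_0}
=\ln\left[\langle e^{U/k_BT}\rangle\langle e^{-U/k_BT}\rangle\right].
\label{rho}
\end{equation}
Brackets denote averages over disorder and noise.
By stationarity and independence, the steps $\Delta$ made along successive BWs are independent and identically distributed.
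The transversal diffusion coefficient is thus $D_y={\rm Var}(\Delta)/2\tau$, and
\begin{equation}
D_y\le\frac{\tau_e}{\tau}\,m\,D_{sf},\qquad
m:=\frac{\langle\Delta^2\rangle}{2D_{sf}\tau_e},
\label{m}
\end{equation}
with equality if the ensemble is symmetric under $y\to-y$.

Let $m_{max}(\rho)$ be the supremum of $m$ over all ensembles with a given $\rho$.
It does not depend on $\tau_e$, since a change of $\tau_e$ can be absorbed by stretching the potential.
We find that, for all $\rho\ge0$,
\begin{equation}
c\rho-8\sqrt\rho\;\le\;m_{max}(\rho)\;\le\;c\rho+C(1+\rho)^{2/3},
\label{main}
\end{equation}
where $C$ is an absolute constant.
The lower bound is realized by a symmetric ensemble.
Hence the largest possible $D_y$ is asymptotic to $c\,D_{sf}\ln(D_{sf}/D_0)$, the factor $\tau_e/\tau$ being arbitrarily close to one for slow driving.
To specify $c$, put
\begin{gather}
\Omega(\theta)=\sqrt{1+2\ell(\sin\theta+\cos\theta-1)},\nonumber\\
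I_0=\int_0^{\pi/2}\frac{d\theta}{\Omega(\theta)},\qquad
I_1=\int_0^{\pi/2}\frac{\sin\theta\,d\theta}{\Omega(\theta)}.
\label{ell}
\end{gather}
Then $\ell>0$ and $c$ are uniquely determined by
\begin{equation}
\frac1{\sqrt{2c}}=\frac1\ell+I_1=1+\ell\,(I_0-I_1),
\label{c}
\end{equation}
which gives $\ell\approx1.2555$ and $c\approx0.2028$ \cite{num}.
For moderate $\rho$ it is more useful to have a bound with no unspecified constant.
Whenever $m>1$, we find
\begin{equation}
m-\ln m\le1+\rho.
\label{simple}
\end{equation}
Finally, at $T=0$ the ceiling is attained exactly:
\begin{equation}
D_y\le c\,\frac{\tau_e}{\tau}\,\frac{\langle h\rangle}{\eta},
\label{zero}
\end{equation}
where $h$ is the total height of the slope of $U$ on which the particle lands.
We now derive these statements, beginning with the last.

For $T=0$, take $U$ piecewise smooth, and call a maximal interval on which the force is nonzero and of one sign a slope.
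A particle slides down its slope and stops if it reaches the end.
Label the points of a slope by the travel time $s$, and let $v(s)$ be the speed there, with $v=0$ outside the range of $s$.
Define
\begin{gather}
L=\int v\,ds,\qquad E=\int v^2ds,\nonumber\\
w(s)=\int_s^{s+t}v(s')\,ds',\qquad Q_t[v]=\int vw^2ds.
\label{LEQ}
\end{gather}
Then $L$ is the length of the slope, $\eta E=h$ is its height, and $w(s)$ is the distance covered in time $t$ from the point $s$.
By stationarity, the landing point is uniform on its slope, and $|dy|=v\,ds$.
Therefore
\begin{equation}
\langle\Delta^2\rangle=\langle Q_{\tau_e}/L\rangle .
\label{exact}
\end{equation}
Parabolic pieces with relaxation rate $k$ have $v\propto e^{-ks}$ for $s>0$.
With $\sigma^2=\langle L^2\rangle/3$, Eq.~(\ref{exact}) then returns the formula of Ref.~\cite{TRJS},
\begin{equation}
D_y=\frac{\sigma^2}{2\tau}\left(1-e^{-k\tau_e}\right)^2 .
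\label{old}
\end{equation}
The bound (\ref{zero}) follows from (\ref{m}), (\ref{exact}), and the inequality
\begin{equation}
Q_t[v]\le2c\,t\,L\,E\qquad\mbox{for all }v\ge0,
\label{sharp}
\end{equation}
in which $c$ is the best constant.
Bilinear relatives of (\ref{sharp}), including the existence and compact support of maximizers, were studied in Ref.~\cite{auto}.
The present trilinear problem can be solved explicitly.

Set $t=1$ by scaling, write $Q=Q_1$, and for the moment define $c$ as the supremum of $Q/2LE$.
The trial function $v=\cos(\pi s/2)$ on $[-1,1]$ has $L=4/\pi$, $E=1$, and $Q=16/\pi^3$.
Hence $c\ge2/\pi^2>1/5$.
Singling out the smallest of three times shows that
\begin{equation}
Q_t[v]=\frac13\iiint_{\max|s_i-s_j|<t}v(s_1)v(s_2)v(s_3)\,d^3s .
\label{triple}
\end{equation}
According to Brascamp, Lieb, and Luttinger \cite{BLL}, the integral of a product of nonnegative functions of linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement.
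We may thus take a maximizing sequence of symmetric decreasing functions with $L=1$ and $Q/2E>1/5$.
We have $Q\le1/3$ by (\ref{triple}), and $Q\le E^{3/2}$ since $w\le\sqrt E$ and $\int vw\le E$.
So $E$ stays between $4/25$ and $5/6$.
Because $v(s)\le1/(2|s|)$, large $|s|$ contribute uniformly little to $Q$.
Helly's theorem gives a subsequence that converges almost everywhere and, $E$ being bounded, locally in the mean.
Along it $Q$ converges, while $L$ and $E$ cannot increase in the limit.
The limit is therefore a maximizer.

Varying this maximizer under the constraint $v\ge0$ gives
\begin{gather}
v=\frac\kappa2\max\{G-Q/L,\,0\},\qquad
\kappa=\frac EQ=\frac1{2cL},\nonumber\\
G(s):=\frac{\delta Q}{\delta v(s)}=w(s)^2+2\int_{s-1}^svw\,ds'.
\label{EL}
\end{gather}
Since $G$ is continuous and vanishes at infinity, $v$ is continuous and is positive precisely on a bounded interval $(-s_0,s_0)$.
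At its left end, (\ref{EL}) yields
\begin{equation}
w_0^2=Q/L,\qquad w_0:=w(-s_0).
\label{w0}
\end{equation}
Inside the interval, differentiation yields
\begin{equation}
v'(s)=\kappa\,[w(s)v(s+1)-w(s-1)v(s-1)].
\label{ode}
\end{equation}
Thus $(v^2)'=2\kappa[F(s)-F(s-1)]$ on the whole line, where $F(s)=w(s)v(s)v(s+1)$.
The sum over integer shifts telescopes, so that
\begin{equation}
\sum_{n\in\mathbb Z}v(s+n)^2=E\qquad\mbox{for all }s.
\label{sum}
\end{equation}
The value of the constant follows by integrating over a unit interval.

Next we show that $1/2<s_0<1$.
If $s_0\le1/2$, then $w_0=L$, and (\ref{w0}) contradicts $Q\le L^3/3$.
Suppose that $s_0\ge1$, and normalize $L=1$.
The first and last unit intervals of the support do not overlap, so $w_0\le1/2$.
Moreover, $\kappa\le\pi^2/4$ and $E=\kappa w_0^2$, whence
\begin{equation}
\sqrt E\le\pi w_0/2\le\pi/4.
\label{contra}
\end{equation}
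Put $p(r)=v(r-s_0)$ and $q(r)=v(r+1-s_0)$.
For $0\le r\le1/2$, symmetry and monotonicity give $p(r)\le p(1-r)\le q(r)$, and (\ref{sum}) gives $p^2+q^2\le E$.
We can therefore write $p=\sqrt E\sin\theta$ with $0\le\theta\le\pi/4$ and $q\le\sqrt E\cos\theta$.
From $p'=\kappa wq$ and $w'=q-p\le\sqrt E$ we obtain $\theta'\le\kappa(w_0+\sqrt E\,r)$.
With (\ref{contra}), this implies
\[
\theta(r)-\frac{\pi r}2\le d(r):=
\Big(\frac{\pi^2}8-\frac\pi2\Big)r+\frac{\pi^3}{32}r^2 .
\]
Now $w_0=\int_0^{1/2}[p(r)+p(1-r)]\,dr$.
Bounding the concave function $\sin\theta+\cos\theta$ by its tangent at $\pi r/2$, we find
\[
\frac{w_0}{\sqrt E}\le\int_0^{1/2}(\sin\theta+\cos\theta)\,dr
\le\frac2\pi+\int_0^{1/2}g(r)\,d(r)\,dr,
\]
where $g=\cos(\pi r/2)-\sin(\pi r/2)$ is nonnegative and decreasing.
The function $d$ changes sign once, from negative to positive, at some $r_1\in(0,1/2)$.
The last integral is hence at most
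\[
g(r_1)\int_0^{1/2}d(r)\,dr=g(r_1)\,\frac{\pi(\pi^2+12\pi-48)}{768}<0 .
\]
Thus $w_0<2\sqrt E/\pi$, in contradiction to (\ref{contra}).

With $1/2<s_0<1$ established, we change the normalization to $E=1$ and call the resulting length $\ell$.
Then $c=w_0^2/2$ and $\kappa=1/(\ell w_0^2)$, and $\ell^2\le2s_0<2$ by the Cauchy-Schwarz inequality.
According to (\ref{sum}), $v=1$ on the plateau $|s|\le1-s_0$.
The two flanks have the form
\[
v(s)=\sin\theta,\quad v(s+1)=\cos\theta\quad(-s_0\le s\le s_0-1),
\]
with $\theta$ running from $0$ to $\pi/2$.
Equation (\ref{ode}) becomes $\theta'=\kappa w$, and $w'=\cos\theta-\sin\theta$.
These are the equations of a pendulum.
Its energy integral is $w=w_0\Omega(\theta)$, so that
\begin{equation}
ds=\ell w_0\,d\theta/\Omega(\theta).
\label{shape}
\end{equation}
Each flank therefore has duration $2s_0-1=\ell w_0I_0$ and area $\ell w_0I_1$, and the plateau has area $1-\ell w_0I_0$.
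Since $w_0$ comprises one flank and the plateau, and $\ell$ comprises in addition the other flank,
\[
w_0=\ell w_0I_1+1-\ell w_0I_0,\qquad \ell=w_0+\ell w_0I_1 .
\]
This is (\ref{c}).
The solution is unique because $1/\ell+I_1$ strictly decreases with $\ell$, whereas $\ell(I_0-I_1)=\int(1-\sin\theta)(\ell/\Omega)\,d\theta$ increases.
We have proved (\ref{sharp}) and (\ref{zero}).
In physical units, the optimal slope of height $h$ has length $\ell\sqrt{\tau_eh/\eta}$ and maximal speed $\sqrt{h/\eta\tau_e}$.
A landscape of symmetric hills with such slopes attains (\ref{zero}), even if the heights are random.

We turn to $T>0$, use units with $k_BT=\eta=1$, and write $t=\tau_e$.
It suffices to prove (\ref{simple}) and the upper bound in (\ref{main}) for a fixed, even potential of period $2X$ and a uniformly distributed starting point.
In that setting $\rho=\ln(z_+z_-)$, where $z_\pm$ are the spatial means of $e^{\pm U}$.
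To see the sufficiency, note that both bounds have the form $m\le\Phi(\rho)$ with $\Phi$ concave and increasing.
Given a stationary $U$, extend its restriction to $[0,X]$ evenly and periodically, and denote the resulting values by $m_X$ and $\rho_X$.
Jensen's inequality gives $\langle\rho_X\rangle\le\rho$, and hence $\langle m_X\rangle\le\Phi(\rho)$.
A path that starts in $[K,X-K]$ and stays within distance $K$ of its start does not notice the modification.
So $2t\langle m_X\rangle$ is at least $1-2K/X$ times the contribution of such paths to $\langle\Delta^2\rangle$.
Letting $X\to\infty$ and then $K\to\infty$ gives the claim.
No path escapes to infinity in finite time, since $\int e^Udy$ diverges at both ends for a stationary $U$.

For (\ref{simple}) we use the weighted-norm method of Gaffney and Davies \cite{dav}.
Let $f(y,t)$ be the mean of $e^{q\Delta}$ for a start at $y$, with $q$ a real parameter.
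It is periodic, equals one at $t=0$, and solves $\partial_tf=e^U(\partial_y+q)e^{-U}(\partial_y+q)f$.
Integration by parts over a period gives
\[
\frac d{dt}\int e^{-U}f^2dy=2\int e^{-U}\left[q^2f^2-(\partial_yf)^2\right]dy .
\]
The spatial mean of $e^{-U}f^2$ is thus at most $z_-e^{2q^2t}$.
By the Cauchy-Schwarz inequality, $\langle e^{q\Delta}\rangle\le e^{\rho/2+q^2t}$.
Averaging over a centered Gaussian $q$ of variance $\epsilon/2t$, with $0<\epsilon<1$, we obtain
\[
\langle e^{\epsilon\Delta^2/4t}\rangle\le e^{\rho/2}(1-\epsilon)^{-1/2}.
\]
Jensen's inequality yields $\epsilon m\le\rho-\ln(1-\epsilon)$, and the choice $\epsilon=1-1/m$ yields (\ref{simple}).

This argument misses the constant $c$.
The difficulty is that the potential may have arbitrarily fine structure and may depend on $\rho$, so a weak-noise expansion is not available.
Instead, we reduce the upper bound in (\ref{main}) to (\ref{sharp}) in four steps.

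(i) We first dominate the motion to the right by a deterministic flow, using the classical exponential martingale of a one-dimensional diffusion \cite{IM}.
Fix $\gamma>0$ and let $v(y)$ be a positive periodic solution of
\begin{equation}
v'=\gamma-v^2-U'v .
\label{ric}
\end{equation}
One exists because the right-hand side is positive for small $v$ and negative for large $v$, so that the period map sends an interval into itself.
Introduce the travel time $s(y)=\int_0^ydy'/v(y')$ and the speed $V(s)=v(y(s))$, whose period we call $S$.
By (\ref{ric}), $\psi=e^{\gamma s(y)}$ obeys $\psi''-U'\psi'=\gamma\psi$.
Hence $e^{-\gamma t}\psi(y(t))$ is a positive supermartingale, and
\[
{\rm Prob}\,[\,s(y(t))-s(y(0))>t+x/\gamma\,]\le e^{-x}
\]
for all $x\ge0$ and every starting point.
Let $w(s)=\int_s^{s+a}V\,ds'$, and let
\[
M(a)=\frac1{2X}\int_0^SVw^2ds
\]
be the mean square displacement of the flow in time $a$.
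As $U$ is even, positive steps account for half of $\langle\Delta^2\rangle$.
Therefore
\begin{equation}
m\le\frac1t\int_0^\infty e^{-x}M(t+x/\gamma)\,dx .
\label{dom}
\end{equation}

(ii) Next we show that the flow is fast on at most half of the line.
The mirror image $\tilde v(y)=v(-y)$ solves $\tilde v'=-\gamma+\tilde v^2-U'\tilde v$, and consequently
\[
\Big(\frac{\tilde v}{v+\tilde v}\Big)'=\frac{v\tilde v-\gamma}{v+\tilde v}.
\]
Integrating over a stretch that the flow crosses in time $2a$ gives $\int v\tilde v/(v+\tilde v)\,dy\le1+2\gamma a$.
Split $V=V_1+V_2$, where $V_1$ is the part with $v>\tilde v$ and $V_2$ the part with $v\le\tilde v$.
By symmetry,
\begin{equation}
\int_0^SV_1\,ds\le X .
\label{half}
\end{equation}
Where $v\le\tilde v$, we have $v\le2v\tilde v/(v+\tilde v)$.
On any time window of length $2a$ it follows that $\int V_2^2ds\le2(1+2\gamma a)$, and so
\[
\int V_2\,ds\le A:=2\sqrt{a(1+2\gamma a)} .
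\]
Now $2XM$ is the triple integral (\ref{triple}) of $V$ with window $a$ and with $s_1$ restricted to one period.
Define $M_1$ in the same way with $V_1$ in place of $V$.
Every term of the difference contains a factor $V_2$, whose argument is confined to a window of length $2a$ once the other two are fixed.
Thus
\[
M-M_1\le\frac{2A}{2X}\int_0^SVw\,ds\le2A\sqrt M ,
\]
which implies
\begin{equation}
\sqrt M\le\sqrt{M_1}+2A .
\label{MM1}
\end{equation}

(iii) We apply (\ref{sharp}) on finite pieces of the time axis.
For a real $N>2$, consider the cell $[u,u+Na]$ and its core $[u+a,u+Na]$.
Let $L(u)$ and $E(u)$ be the integrals of $V_1$ and of $V^2$ over the core.
By (\ref{sharp}), the restriction of $V_1$ to the core has $Q_a\le2c\,aL(u)E(u)$.
Three times with spread less than $a$ lie in the core for a set of $u$ of length at least $(N-2)a$.
Integration over $u$ therefore gives
\[
(N-2)\,2XM_1\le2c\int_0^SL(u)E(u)\,du .
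\]
Write $\int_0^SL\,du=\alpha NaX$, where $\alpha\le1$ by (\ref{half}).
If $\alpha=0$, then $M_1=0$.
Otherwise let $\bar E$ be the average of $E(u)$ with weight $L(u)$, so that
\begin{equation}
M_1\le c\,a\,\frac N{N-2}\,\alpha\bar E .
\label{M1}
\end{equation}

(iv) It remains to bound $\alpha\bar E$ by $\rho$.
According to (\ref{ric}), $W=U+\ln v$ satisfies $dW/ds=\gamma-V^2$.
The integrals $Z_\pm(u)=\int e^{\pm U}dy$ over a cell can be written as
\[
Z_+=\int e^Wds,\qquad Z_-=\int e^{-W}V^2ds .
\]
Let $W_1$ be the value of $W$ at the beginning of the core.
On the preceding interval of length $a$, we have $W\ge W_1-\gamma a$.
In the core, $W(s)\le W_1+(N-1)\gamma a-\int_{u+a}^sV^2ds'$.
Hence
\[
Z_+\ge a\,e^{W_1-\gamma a},\qquad
Z_-\ge e^{-W_1-(N-1)\gamma a}(e^E-1).
\]
Multiplying these and using $L^2\le NaE$ and $(e^E-1)/E\ge e^E/(1+E)$, we find for $L>0$
\[
E-\ln(1+E)\le N\gamma a+\ln N+\ln\frac{Z_+}L+\ln\frac{Z_-}L .
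\]
We average this with weight $L(u)$.
Since $\int_0^SZ_\pm du=2XNa\,z_\pm$, Jensen's inequality gives
\[
\bar E-\ln(1+\bar E)\le N\gamma a+\ln N+\rho+2\ln(2/\alpha).
\]
Now multiply by $\alpha$, and use $2\alpha\ln(2/\alpha)<3/2$ together with $\alpha\ln(1+\bar E)\le\ln(1+\alpha\bar E)\le\sqrt{\alpha\bar E}$.
The result is
\begin{equation}
\sqrt{\alpha\bar E}\le1+\sqrt{\rho+N\gamma a+\ln N+3/2}.
\label{energy}
\end{equation}

To combine the four steps, choose $n=(1+\rho)^{1/3}$, $N=n+2$, and $\gamma=n/t$.
Put $a=t+x/\gamma$ and $\zeta=(1+x)/n$, so that $\gamma a=n+x$.
Since $n\ge1$, the radicand on the right of (\ref{energy}) is at most $n^3(1+5\zeta)$.
Likewise, $1\le n^{3/2}\zeta$ and $2A/\sqrt a\le7n^{3/2}\zeta$, and both $a/t$ and $\sqrt{N/(N-2)}$ are at most $1+\zeta$.
Equations (\ref{MM1})--(\ref{energy}) then give
\[
\frac{M(a)}t\le n^3(1+\zeta)\left[\sqrt c\,(1+\zeta)(1+\tfrac72\zeta)+7\zeta\right]^2 .
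\]
The polynomial in $\zeta$ equals $c$ at $\zeta=0$, and each of its other terms contributes $O(1/n)$ to the integral (\ref{dom}).
Thus $m\le cn^3+O(n^2)$ with an absolute constant, which is the upper bound in (\ref{main}).

For the lower bound, let $U$ consist of alternately descending and ascending copies of the optimal slope of height $h$, with a uniformly random phase.
Each slope has $L=\ell\sqrt{th}$ and $Q_t/L=2cth$.
On a descending slope $(0,L)$, the force $b(y)$ is symmetric and unimodal about $L/2$.
Write $y=\hat y+\sqrt2B$, where $B$ is the Brownian motion that drives (\ref{lang}), and let $\delta$ be the maximum of $\sqrt2|B|$ up to time $t$.
Suppose that $\delta<L/2$.
As long as $\hat y$ lies in $(\delta,L-\delta)$,
\[
d\hat y/dt\ge\min\{b(\hat y-\delta),\,b(\hat y+\delta)\}>0 .
\]
In particular, $\hat y$ cannot fall back below $L-\delta$ once it has arrived there.
The right-hand side is the force of the same slope with a central piece of length $2\delta$ cut out.
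Its speed profile $v_\delta(s)$, centered at $s=0$, satisfies $v_\delta\le v$ and $\int(v-v_\delta)\,ds=2\delta$, where $v$ is the optimal profile.
By (\ref{triple}), $Q_t[v_\delta]\ge Q_t[v]-2\delta L^2$.
If $w_\delta\le L$ is the displacement on the shortened slope, then $\Delta\ge w_\delta-\delta$, and hence $\Delta^2\ge w_\delta^2-2L\delta$.
The mean of $\Delta^2$ over the starting point is therefore at least $Q_t[v]/L-4L\delta$.
For $\delta\ge L/2$ this expression is negative, so the statement remains true.
Ascending slopes behave identically.
Doob's inequality gives $\langle\delta\rangle\le2\sqrt{2t}$, and with $\ell<\sqrt2$ we arrive at
\[
m\ge ch-8\sqrt h .
\]
As $h$ grows, $\rho$ takes every value in $[0,\infty)$, and always $\rho\le h$.
Since $ch-8\sqrt h$ increases wherever it is positive, the lower bound in (\ref{main}) follows.

These results make precise the observation in Ref.~\cite{TRJS} that the shape of the potential has little influence.
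For a given height, the maximum of $Q_t/2tLE$ over $t$ is $0.136$ for a parabolic slope and $3/16=0.1875$ for a linear one.
A semicircular force profile, which corresponds to our trial function, reaches $2/\pi^2\approx0.2026$, within $0.1\%$ of the optimum.
No shape can thus outperform the parabolic one by more than a factor of $1.5$ at $T=0$.
The peak as a function of $\omega$ is also general.
For $T=0$ and finite $\langle h\rangle$, Eq.~(\ref{zero}) forces $D_y\to0$ as $\tau_e\to0$ at fixed $\tau_j>0$.
The same holds as $\tau_e\to\infty$, by $Q_t\le L^3/3$, Eq.~(\ref{sharp}), and dominated convergence.

The bounds also permit a test of the model without any fit of the potential.
Reference~\cite{TRJS} reports $D_0=3.2\times10^{-4}\,\mu{\rm m}^2/{\rm s}$ and $D_{sf}=0.09\,\mu{\rm m}^2/{\rm s}$, and attributes $D_0$ to one frozen realization of $U$.
This gives $\rho\approx5.64$, a value for which the explicit bound (\ref{simple}) is the appropriate one.
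It yields $m<8.9$, that is,
\begin{equation}
D_y<0.80\,\mu{\rm m}^2/{\rm s}\approx2.5\times10^3D_0
\label{test}
\end{equation}
for every potential and every frequency.
The driven data, however, were fitted by (\ref{old}) with $\sigma=1.8\pm0.2\,\mu{\rm m}$, $k=2.9\pm0.1\,{\rm s}^{-1}$, and $\tau_j=0.02\,{\rm s}$.
At $\tau=0.48\,{\rm s}$ this amounts to $D_y\approx1.8\,\mu{\rm m}^2/{\rm s}$, and to $1.4\,\mu{\rm m}^2/{\rm s}$ at the lower ends of the error bars.
To reach $m\approx20$, Eq.~(\ref{simple}) requires $\rho\gtrsim16$, and thus a value of $D_0$ more than four decades below the measured one.
If the friction is the same with and without stripes, and if the measured $D_0$ is the true long-time coefficient, then the model can hold only with a much rougher landscape under driving than at rest.
This supports quantitatively the suggestion in Ref.~\cite{TRJS} that the field itself generates undulations of the BWs.

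In summary, renewing a one-dimensional random potential can raise the diffusion coefficient to $c\,D_{sf}\ln(D_{sf}/D_0)$ and, to leading order in the logarithm, no further.
The optimum is reached by the landscape (\ref{shape}), exactly at zero temperature and asymptotically at strong disorder.
We do not claim that the remainders in (\ref{main}) are optimal.
The bounds assume that successive potentials are independent and that each is static while it is explored.
Within these assumptions, three measured diffusion coefficients suffice to decide whether an observed enhancement is too large to come from the disorder present at rest.

\begin{thebibliography}{99}
\bibitem{num}
The last two members of (\ref{c}) are approximately $1.5743$ and $1.5681$ at $\ell=1.25$, and $1.5668$ and $1.5719$ at $\ell=1.26$. They cross at about $1.5702$. None of the proofs uses these numerical values.
\end{thebibliography}

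\end{document}
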